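\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\let\doendproof\endproof
\def\endproof{\hfill $\qed$\doendproof}

\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\med}{median}
\newcommand{\bco}{{\ensuremath{\bc^\circ}}}
\newcommand{\forb}{\mathcal{F}}
\newcommand{\ord}[1]{\lVert #1\rVert}
\newtheorem{observation}{Observation}

\begin{document}

\title{Bundled Crossings beyond the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{bundled crossing} is a grid-like crossing of two groups of locally parallel edges. Chaplick et al.\ gave an FPT algorithm (in $k$) that tests whether a graph has a simple \emph{circular} layout with at most $k$ bundled crossings. They asked whether the restriction to circular layouts can be dropped and whether their algorithm can be made faster. We answer both questions affirmatively. Our main result is that one can test in $O(f(k)n)$ time whether an $n$-vertex graph has any simple drawing with at most $k$ bundled crossings, even if a given set of vertices must lie on a surrounding circle. For circular layouts, we obtain a runtime of $2^{O(k\log k)}n$.
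\end{abstract}

\section{Introduction}

A common way to make a large graph legible is to draw edges that run side by side as one bundle~\cite{holten}. Where two bundles meet, a reader perceives a single crossing, however many edges are involved. This suggests counting crossings of bundles instead of crossings of edges. We study how quickly one can recognize the graphs that can be drawn with few such crossings.

\paragraph{Related Work.}
Fink et al.~\cite{fhsv} proved that it is NP-hard to bundle the crossings of a \emph{given} drawing optimally. They gave a 10-approximation for circular drawings, and Arroyo and Felsner~\cite{af} lowered the factor to~8. If the drawing can be chosen and need not be simple, then the optimum is the genus of the graph, as Alam et al.~\cite{afp} showed. For simple drawings, Chaplick et al.~\cite{source} proved NP-hardness. Their main theorem is an $O(f(k)n)$-time algorithm for simple circular layouts with $k$ bundled crossings, where $f$ is an unspecified computable function that comes from Courcelle's theorem. They posed two problems: improve the runtime, and extend the result to general simple layouts. To our knowledge, both have remained open, and no polynomial-time algorithm for general simple layouts was known even for fixed~$k$.

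The ordinary crossing number is fixed-parameter tractable (FPT)~\cite{grohe,kr,lpssxz}, and a framework of Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{ch} covers many of its variants. These results need a bound on the number of edge crossings, which our parameter does not provide.

\paragraph{Notation and Definitions.}
A drawing is \emph{simple} if no edge crosses itself and any two edges have at most one common point, which is a crossing or an endpoint.

\begin{definition}[Bundled Crossing]
A \emph{bundled crossing} is a closed disk without vertices in which the drawing looks, up to homeomorphism, like a square traversed by some horizontal and some vertical segments, at least one of each. A \emph{bundling} is a set of disjoint bundled crossings that covers all crossings.
\end{definition}

This is the notion of~\cite{source}, with each region slightly enlarged. For a simple graph $G$ and $U\subseteq V(G)$, let $\bc(G,U)$ be the minimum size of a bundling of a simple drawing of $G$ in a disk that has $U$ on its boundary. Then $\bc(G)=\bc(G,\emptyset)$ is the \emph{bundled crossing number}, and $\bco(G)=\bc(G,V(G))$ is the \emph{circular bundled crossing number}. For surfaces, rotations, and bridges of subgraphs, we follow~\cite{mt}.

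\paragraph{Our Contribution.}
Our main result, proved in Section~\ref{sec:main}, removes the hypothesis that the layout is circular.

\begin{theorem}\label{thm:main}
For some computable function $f$, the following holds. Given an $n$-vertex graph $G$, a set $U\subseteq V(G)$, and an integer $k$, one can decide in $O(f(k)n)$ time whether $\bc(G,U)\le k$. If so, a corresponding drawing can be found in $O(f(k)n^2)$ time.
\end{theorem}

The function $f$ that we obtain is very large. In Section~\ref{sec:circular} we give an explicit bound for the circular case.

\begin{theorem}\label{thm:circular}
Given an $n$-vertex graph $G$ and an integer $k$, one can decide whether $\bco(G)\le k$, and find a corresponding layout, in $2^{O(k\log k)}n$ time.
\end{theorem}

For Theorem~\ref{thm:main}, we lift a drawing to a surface as Alam et al.~\cite{afp} do, and we record each bundled crossing as a pair of closed curves. Simplicity then restricts which curves may come close to each other. Our main tool (Section~\ref{sec:curves}) reroutes the curves subject to these restrictions. It rests on word equations, which Schaefer et al.~\cite{sss} used earlier to describe curves.

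The algorithm follows the outline of the irrelevant vertex method~\cite{rs}, but deleting a vertex is unsafe even in a huge grid (Observation~\ref{obs:grid}). Like Grohe~\cite{grohe}, we therefore contract and annotate. To find an edge to contract, we adapt two ideas of Golovach et al.~\cite{gst1,gst2}: combing paths in an annulus, and comparing what can be realized inside nested cycles. Their combing lemmas impose the same distance on all pairs of paths, so we need our own. For small separators we use protrusion replacement~\cite{meta}, with an exchange argument in the spirit of Colin de Verdi\`ere and Magnard~\cite{cm}.

\section{Rerouting the Curves of a Bundled Drawing}\label{sec:curves}

The case $k=0$ is a planarity test, so let $k\ge1$. In this section and the next, a \emph{constant} is a positive integer computable from $k$. All maps are piecewise linear, disks are closed unless stated otherwise, and auxiliary curves are chosen in general position. We write $[v]_w=\min(w,\max(0,v))$.

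\subsection{Turning Bundled Crossings into Curves}

Let $\Sigma$ be the closed orientable surface of genus $k$. A \emph{curve system} $\Gamma$ consists of simple closed curves on $\Sigma$ with \emph{names} $a_1,b_1,\dots,a_k,b_k$ such that $a_i$ and $b_i$ cross in one point $z_i$ and there are no other intersections. Let $Z=\{z_1,\dots,z_k\}$, $\bar a_i=b_i$, and $\bar b_i=a_i$. A set $\forb$ of pairs of names is \emph{valid} if it contains $\{c,d\}$ or $\{\bar c,\bar d\}$ for any two distinct names $c$ and~$d$.

An \emph{instance} is a multigraph $G$, possibly with loops, in which at most one vertex is marked as the \emph{apex} and some vertices are \emph{rigid}, that is, come with a cyclic order of their half-edges. We ignore isolated vertices. An embedding, cellular or not, is \emph{admissible} if the rotation at each rigid vertex is the given order or its reverse. A \emph{short walk} is a walk with one or two edges. Given a valid set $\forb$, a \emph{solution} is an admissible embedding of $G$ in $\Sigma$ together with a curve system in general position such that
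\begin{enumerate}[label=(S\arabic*),leftmargin=*,noitemsep]
\item each edge crosses each curve at most once, and the edges at the apex cross no curve;
\item no edge meets both curves of a pair in $\forb$;
\item for each $i$, no short walk meets both $a_i$ and $b_i$.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $G^\star$ arise from a simple graph $G$ by adding an apex adjacent to $U$. Then $\bc(G,U)\le k$ if and only if $G^\star$ has a solution for some valid~$\forb$.
\end{lemma}
\begin{proof}
Drawings of $G$ in a disk with $U$ on the boundary correspond to drawings of $G^\star$ on the sphere whose apex edges are uncrossed. Given such a simple drawing with a bundling, add empty squares until there are $k$ squares. Remove their interiors and identify opposite sides so that the two ends of each segment meet. This gives an embedding in $\Sigma$, and the sides of the $i$th square become $a_i$ and $b_i$. Simplicity implies (S1) and (S3). Let $\forb$ consist of the pairs that are not met by a common edge. If one edge met $c,d$ and one met $\bar c,\bar d$, there would be a double crossing or a self-crossing. So $\forb$ is valid.

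Conversely, the sets $a_i\cup b_i$ have disjoint neighborhoods that are one-holed tori. Hence cutting $\Sigma$ along $\Gamma$ leaves a sphere with $k$ square holes. Fill each hole, joining corresponding points on opposite sides by segments. By (S3), no edge crosses itself or an adjacent edge. By (S1), (S2), and validity, no two edges cross twice.
\end{proof}

From now on $\forb$ is fixed. (Some authors allow adjacent edges to cross once. Our proofs cover this variant if (S3) is omitted.) The following example shows that the center of a grid need not be irrelevant.

\begin{observation}\label{obs:grid}
Let $G$ be the $q\times q$ toroidal grid, $q\ge5$. Then $\bc(G)\ge2$, but $\bc(G-v)\le1$ for every vertex $v$.
\end{observation}
\begin{proof}
By Euler's formula, every embedding of $G$ in the torus is a quadrangulation. Each of $a_1,b_1$ would cross two edges of the face containing $z_1$, violating (S3). In $G-v$, put $z_1$ at $v=(0,0)$. Let $a_1$ go down between columns $-1$ and $0$, cross column $0$ below row $-3$, and continue between columns $0$ and $1$ until it returns. Let $b_1$ be its image under a quarter turn. No vertex is incident to edges meeting both curves.
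\end{proof}

We use two standard consequences of Euler's formula. First, call a component of $G$ \emph{planar} if it has an admissible embedding in the plane. In a solution, at most $k$ components are not planar. The planar ones can be set aside and later redrawn in a tiny disk off $G\cup\Gamma$. Second:
\begin{enumerate}[label=(E),leftmargin=*]
\item On an orientable surface of genus $k$ with one boundary circle and $O(k)$ punctures, consider disjoint arcs with ends on the boundary, none of which cuts off an unpunctured disk. They form $O(k)$ classes of \emph{parallel} arcs, where two arcs are parallel if they are opposite sides of an unpunctured rectangle whose other sides lie on the boundary.
\end{enumerate}

A subset of $\Sigma$ is \emph{clean} if it avoids $Z$ and the edges at the apex. For a disk $X$ avoiding $Z$, the points of $\Gamma\cap\partial X$ cut the curves into \emph{chords} inside $X$ and \emph{outer arcs}. A \emph{passage} of a walk, viewed as a parametrized curve, is a maximal subcurve in~$X$.

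\begin{lemma}\label{lem:tidy}
Let $X$ be a clean disk. Suppose that all conditions for a solution hold, except that an edge may cross a curve repeatedly if all these crossings lie on one passage and one chord. Then there is a solution with the same embedding and the same $Z$ whose crossings with $G$ are among the given ones.
\end{lemma}
\begin{proof}
The chords cut $X$ into regions that form a tree. So a passage that crosses some chord twice has two consecutive crossings with the same chord. Replace the part of this chord between them by an arc next to the passage. This deletes at least two crossings and creates none. Repeat.
\end{proof}

We call this \emph{tidying}. Curves that are not in general position are first perturbed. A small perturbation can keep the transversal crossings in place and makes no curve meet a closed subcurve of $G$ that it avoided before.

\subsection{Rerouting in an Empty Disk}

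The point of the next lemma is that the surviving arcs keep their names. Hence they cannot violate (S1)--(S3).

\begin{lemma}\label{lem:words}
There is a constant $N$ with the following property. For every curve system and every disk $X$ avoiding $Z$, one can delete some outer arcs that avoid $Z$ and choose new chords so as to obtain a curve system with at most $N$ points on $\partial X$, in which each remaining outer arc keeps its name.
\end{lemma}
\begin{proof}
Orient the curves. Label a point of $\partial X$ by $c$ if the curve $c$ enters $X$ there, and by $c^{-1}$ if it leaves. A set of these points can be matched by disjoint chords joining inverse labels if and only if its cyclic word is trivial in the free group. It suffices to select boundedly many outer arcs, including those through $Z$, whose ends spell a trivial word. Then we add the chords and discard all closed curves that avoid~$Z$.

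The ends of all outer arcs spell a trivial word. Regard $Z$ as punctures, and discard the arcs that cut off an unpunctured disk, innermost first. Each step cancels two adjacent letters. By (E), the remaining arcs that avoid $Z$ form $O(k)$ parallel classes. The ends of a class form two intervals, which spell words $u$ and $u^{-1}$. By discarding pairs of neighboring arcs, we make each $u$ reduced. We call these intervals, and the single ends of the arcs through $Z$, \emph{blocks}.

The word is still trivial; fix a matching by chords. Since blocks are reduced, no chord has both ends in one block. Hence the chords between two given blocks end in an interval of each. Introduce a variable $x$ for the word of one interval; the other has the word $x^{-1}$. Each block is now a product of variables and inverse variables. Write down the word equations saying that the two blocks of each class are formal inverses and that each single end equals its label. This system has size $k^{O(1)}$, each variable occurs twice, and we have a solution $\sigma$ with reduced values. It suffices to find a solution of bounded length whose values are \emph{subsequences} of those of $\sigma$. Indeed, it selects a subsequence of each $u$, and the resulting blocks cancel as before.

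We apply Nielsen transformations (see~\cite{dr}). If an occurring variable has the empty value, erase it. Otherwise take an equation with nonempty sides, beginning with the symbols $\alpha$ and $\beta$. If $\alpha=\beta$, cancel them. If not, we may assume that $\beta$ is a variable or an inverse variable and that $\sigma(\alpha)$ is a prefix of $\sigma(\beta)$. Here $\alpha\ne\beta^{-1}$, since no nonempty reduced word is its own inverse. Substitute $\alpha\beta$ for $\beta$ and $\beta^{-1}\alpha^{-1}$ for $\beta^{-1}$, remove the prefix from $\sigma(\beta)$, and cancel the two leading symbols~$\alpha$.

No step increases the size of the system or the number of occurrences of a variable. Each step shortens the system or the solution, so we reach a system with only empty sides. Assigning the empty word to all variables and applying the substitutions backwards gives a solution of the original system whose values are subsequences of those of~$\sigma$.

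If some system appears twice, omit the steps in between. These steps erase no variable, so their composite $\varphi$ has $x$ as a subsequence of $\varphi(x)$ for each $x$. Substitutions preserve the subsequence order. Thus we again get a solution whose values are subsequences of the previous ones. In the end no system repeats, so the number of steps is bounded by a constant. Each step at most doubles the maximum length of a symbol's value.
\end{proof}

Suppose that an open arc or a circle lies in a face of $G$ and avoids $Z$. We can apply Lemma~\ref{lem:words} to a thin disk covering its crossings with $\Gamma$. This gives a solution that crosses it at most $N$ times and that, outside the disk, differs only by deletions. We call this \emph{thinning}.

\subsection{Rerouting in the Presence of the Graph}

Let $w=N+1$ and $w'=3w+6$. Given a solution, a \emph{roomy rectangle} is a clean disk $X$ with four sides and maps $x\colon X\to[0,w]$ and $y\colon X\to[0,w']$ such that
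\begin{itemize}[noitemsep]
\item all chords, called \emph{strands}, run from the top side to the bottom side;
\item $x=0$ on the left side, $x=w$ on the right, $y=0$ on the top, and $y=w'$ on the bottom;
\item both $x$ and $y$ vary by less than $1$ on every passage of a short walk.
\end{itemize}

\begin{lemma}\label{lem:rect}
For every roomy rectangle $X$, there is a curve system $\Gamma'$ that becomes a solution by tidying and has the following properties. Outside $X$, it is contained in $\Gamma$. Inside $X$, it is contained in the union of at most $N$ strands and the level sets $x=1,\dots,w-1$ and $y=1,\dots,w'-1$. Where $w+1<y<w+2$, it uses only these level sets of~$x$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:words} tells us which outer arcs to keep and how to match their ends. It remains to draw the new chords. Let $\gamma_1,\dots,\gamma_p$, $p\le N$, be the strands with a surviving end, from left to right.

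We first draw a model of the matching in $\mathbb R^2$. The top end of $\gamma_i$ becomes a vertical ray with abscissa $i$ towards $y=-\infty$, and its bottom end a ray towards $y=+\infty$. Matched rays are joined by a horizontal segment, each at its own integer height in $[w+3,2w+2]$. We assign these heights in the following order: top--top pairs by increasing span; top--bottom pairs that move right, from right to left; the other top--bottom pairs, from left to right; bottom--bottom pairs by decreasing span. This yields disjoint lines on the integer grid.

Choose $h\colon X\to[0,w]$ with $h=0$ on the left side, $h=w$ on the right side, $h<i$ to the left of $\gamma_i$, and $h>i$ to the right of $\gamma_i$. Define
\[
t=[\min(y,w'-y)-1]_w,\qquad h'=\med\bigl(h,\ \min(x,t),\ \max(x,w-t)\bigr).
\]
Then $h'=h$ on $\partial X$ and wherever $y\le1$ or $y\ge w'-1$. Moreover, $h'=x$ wherever $w+1\le y\le 2w+5$. The preimage of a model line under $(h',y)$ meets $\partial X$ exactly in the two ends to be joined. It separates the two arcs of $\partial X$ between them, since these are mapped to different sides of the line. So it contains an arc joining the ends, which we take as the new chord. The new chords are disjoint. They lie where we claimed, because $h'=i$ implies $h=i$, $x=i$, or $t\in\{i,w-i\}$.

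Let $K$ be a passage of a short walk. We show that
\begin{enumerate}[label=(\roman*),leftmargin=*,noitemsep]
\item $K$ is the entire walk and meets at most one new chord, or
\item the new chords met by $K$ can be mapped injectively to strands that have the same names and are met by~$K$.
\end{enumerate}
This implies (S2), (S3), and the hypothesis of Lemma~\ref{lem:tidy}.

If $K$ touches the top or the bottom, then $h'=h$ on $K$, and (ii) holds. If $y(K)$ meets $[w+3,2w+2]$, then $h'=x$ on $K$. So $K$ meets at most one new chord, and none if it touches the left or right side.

In the remaining case, the model consists of vertical rays over $y(K)$. Suppose that $h'(K)$ contains integers $i<j$. Two of the three functions defining $h'$ are at most $i$ at some point of $K$, and two are at least $j$ at some point. So one function does both. It must be $h$, since the other two vary by less than~$1$. Thus $h(K)\supseteq[i,j]$. Taking $i$ and $j$ extreme gives (ii). If $h'(K)$ contains at most one integer, then $K$ meets at most one new chord. It meets none if it touches the left or right side, as that integer is then $0$ or~$w$.
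\end{proof}

Now let $A$ be a clean disk or annulus. Let $O$ be a nonempty connected subgraph of $G$ in $A$ that misses $\Gamma$; we call it the \emph{obstacle}. A \emph{cap} is a component of $\Gamma\cap A$ that cuts off from $A$ a disk disjoint from $O$. A \emph{depth function} is a map $\delta\colon\Sigma\to[0,\infty)$, positive exactly on the interior of $A$, such that $\partial A$ and the sets $\delta^{-1}(1),\delta^{-1}(2),\dots$ are unions of cycles of $G$. It varies by at most $2$ on every short walk.

\begin{lemma}\label{lem:caps}
There is a constant $\rho$ such that, in this situation, some solution with the same embedding and the same $Z$ misses $O$ and has $\delta\le\rho$ on all caps.
\end{lemma}
\begin{proof}
Among the solutions with this embedding and this $Z$ that miss $O$, take one with the fewest crossings with $\partial A$. Subject to this, minimize the number of crossings with the positive integer levels of $\delta$. We first show:
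\begin{enumerate}[label=($\star$),leftmargin=*]
\item Let $F$ be a clean disk that misses $O$ and whose interior misses $\Gamma$. Let $p$ be an inner point of an arc $\gamma\subset\Gamma\cap\partial F$. Then $F$ contains a path from $p$ to the closure of $\partial F\setminus\gamma$ on which $|\delta-\delta(p)|<5$.
\end{enumerate}
If not, then $p$ is cut off in $F$ by an arc $\sigma$, with both ends on $\gamma$, on which $\delta$ has a generic constant value with $4<|\delta(\sigma)-\delta(p)|<5$. Let $F'$ be the part of $F$ on the side of $p$. There is an integer $j\ge1$ strictly between $\delta(p)$ and $\delta(\sigma)$ with $|j-\delta(\sigma)|>3$. Take a generic level between $j$ and $\delta(\sigma)$ at distance less than $1$ from $j$. It contains an arc $\sigma'$ that separates $p$ from $\sigma$ in $F'$. Shortcut $\gamma$ along $\sigma'$. This removes a crossing with level $j$ and adds none with $\partial A$ or an integer level.

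A short walk that meets $\sigma'$ misses $\sigma$. So it met $\gamma$ before, or it lies inside $F'$ and meets no other curve. Likewise, by (S1), an edge that meets $\sigma'$ has one passage through $F'$ and does not meet the modified curve outside $F'$. Tidying in a slight enlargement of $F'$ gives a solution that contradicts our choice. This proves~($\star$).

Let $\ell=(4k+2)w$, let $M$ be a sufficiently large multiple of $k\ell$, and let $\rho=5M+5\ell+3w'$. Suppose that some cap has a point with $\delta>\rho$. Apply ($\star$) to this point and to the disk of the cap minus the disks of the caps inside it. The path cannot reach $\partial A$, so it ends on a nested cap. Continue from there. After $M$ steps we have an arc that meets $M+1$ caps, each once, and no other part of $\Gamma$. Let $T$ be a thin disk around it. Then $\delta>5\ell+3w'$ on $T$. Every outer arc of $T$ crosses $\partial A$, since the chords of $T$ lie on different caps.

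Regard $Z$, the apex, and a vertex of $O$ as punctures. An unpunctured disk with boundary in $\Gamma\cup\partial T$ is clean and misses $O$. No outer arc of $T$ cuts off such a disk. Otherwise, apply ($\star$) to an innermost one and a point with $\delta=0$; this gives $\delta<5$ somewhere on $\partial T$. By (E), there are thus $\ell+1$ consecutive parallel outer arcs $\gamma_0,\dots,\gamma_\ell$. They span a rectangle $X$ whose top and bottom lie on $\partial T$. Starting at a point of $\gamma_0$ with $\delta=0$ and applying ($\star$) $\ell$ times, we find an arc $\tau$ in $X$ from $\gamma_0$ to $\gamma_\ell$ on which $\delta<5\ell$.

Move the sides $\gamma_0$ and $\gamma_\ell$ of $X$ slightly inwards. Let $y=[w'-(\delta-5\ell)/3]_{w'}$ above $\tau$ and $y=w'$ below $\tau$. Let $x$ be $0$ and $w$ on the left and right side, and let it take the value $i/(4k+2)$ exactly on $\gamma_i$, for $0<i<\ell$. A short walk meets at most $4k$ strands, so $X$ is roomy. Apply Lemma~\ref{lem:rect}. The level sets of $y$ used there miss $\partial A$, and those of $x$ are strands. So no crossing with $\partial A$ is created. At most $N+w-1<\ell-1$ strands are used, and each unused strand crossed $\partial A$. This contradicts our choice.
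\end{proof}

\section{An FPT Algorithm for Computing $\bc(G)$}\label{sec:main}

Two instances are \emph{equivalent} if both or neither have a solution. We give two rules that produce an equivalent instance with fewer edges, and then show that they can be applied in linearly many places at once.

Both rules use \emph{partial systems}. These consist of named simple arcs and at most $2k$ named simple closed curves on a surface with boundary. They are disjoint, except for at most one crossing of $a_i$ and $b_i$ for each $i$, and the arcs end on the boundary. If the genus and the numbers of components, boundary circles, and arcs are bounded, there are finitely many homeomorphism types. These can be listed and compared as combinatorial maps with a genus attached to each face. By (S1), exhaustive search decides whether a given graph can be drawn together with a partial system of a given type so that (S1)--(S3) hold.

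\subsection{Contracting an Edge of a Wall}

The \emph{cylindrical wall} of even circumference $s$ and height $r$ is drawn on the cylinder $(\mathbb R/s\mathbb Z)\times[0,r]$, with coordinates $(\xi,\eta)$. It consists of the cycles $C_j=\{\eta=j\}$, numbered from top to bottom, and the segments $\{i\}\times[j,j+1]$ with $i+j$ even. Its $2\times1$ cells are the \emph{bricks}, and the bricks between consecutive cycles form a \emph{row}. An ordinary \emph{wall} is the same pattern in a rectangle. We allow subdivisions.

In an embedding, a brick is \emph{good} if it bounds a face of the wall that is an open disk. A subwall or a set of consecutive rows is \emph{flat} if all its bricks are good. We then identify these faces with the corresponding part of the rectangle or cylinder. Every edge of $G$ that enters the interior of this part lies in a closed brick.

\begin{lemma}\label{lem:flat}
Let a wall or cylindrical wall be embedded in $\Sigma$. Among bricks at distance at least $20$ from each other and from the border, at most $9k+1$ are not good.
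\end{lemma}
\begin{proof}
Such a brick and its six neighbors form a \emph{flower}, which is a subdivision of a 3-connected planar graph. Deleting any of the flowers leaves the wall connected. Choose a noncontractible cycle in each flower that has one. No four of these are homotopic, since two of them would separate the other two. Disjoint noncontractible cycles lie in at most $3k$ homotopy classes, so this concerns at most $9k$ flowers.

Every other flower lies in a disk. Its faces are bounded by its bricks and by its perimeter, and all but one are disks. The rest of the wall is connected and attached all around, so it lies in the face of the perimeter. Hence the central brick bounds a face of the wall that is a disk or has genus $k$. The latter happens at most once.
\end{proof}

Let $W$ be a cylindrical wall in $G$, drawn on the cylinder with no vertex on the lines $\xi=10i+5/2$, $1\le i\le N$. The edges of $W$ met by these lines are the \emph{gates}, and the closed bricks met by the $i$th line form the $i$th \emph{lane}. The \emph{seam} is the zigzag path of $W$ in $0\le\xi\le1$. The curves are \emph{combed} in some flat and clean rows if they cross $W$ there only in gates, each at most once. In these rows they then form one arc through each of some lanes, and nothing else.

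\begin{lemma}\label{lem:comb}
There are constants $s$, $L$, and $j_0<L-20$ with the following property. Suppose that $W$ has circumference $s$ and that its rows between $C_a$ and $C_{a+L}$ are flat and clean in a solution. Then some solution with the same embedding is combed between $C_{a+j_0}$ and $C_{a+j_0+20}$.
\end{lemma}
\begin{proof}
Let $A$ be the annulus formed by the middle $2(\rho+1)+22w'$ rows, say between $C_b$ and $C_{b'}$. Let $O$ be the part of the seam in $A$. If $L$ and $s\ge10w+10$ are large enough, the flat rows contain $\rho+2$ disjoint nested cycles of $W$ that bound disks with $O$ in their interior. Apply Lemma~\ref{lem:caps} to the outermost disk, with these cycles as levels $0,\dots,\rho+1$ and a single vertex of $O$ as the obstacle. All chords are caps, so afterwards $\Gamma$ misses~$O$.

Apply Lemma~\ref{lem:caps} again, now to $A$, the obstacle $O$, and $\delta=\min(\eta-b,b'-\eta)$ on $A$. Every component of $\Gamma\cap A$ with both ends on the same boundary cycle is a cap, since $O$ reaches the other one. So it and its disk lie within distance $\rho$ of that cycle. Remove from $A$ thin neighborhoods of these disks, of $O$, and of $\partial A$. What remains is a roomy rectangle with
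\[
x=[(\xi-5/2)/10]_w,\qquad y=[(\eta-b-\rho-1)/22]_{w'},
\]
because $\xi$ varies by at most $4$ and $\eta$ by at most $2$ on a short walk. Apply Lemma~\ref{lem:rect}. In the zone $w+1<y<w+2$, which contains $21$ consecutive cycles, the new curves follow the lines defining the gates. Tidying only deletes crossings.
\end{proof}

We call $W$ \emph{enclosed} if it lies in a subgraph $H$ of $G$ such that $H$ avoids the apex, contains all edges at the vertices of $H-V(C_0)$, and has an admissible embedding $\Pi$ in a disk bounded by $C_0$. All rows are flat in~$\Pi$.

\begin{lemma}\label{lem:contract}
There is a constant $r$ with the following property. Given an enclosed cylindrical wall $W$ of circumference $s$ and height $r$, one can compute from $W$, $H$, and $\Pi$ an edge $e$ of $W$ such that $G$ is equivalent to $G/e$. Here the new vertex is rigid and inherits its cyclic order from~$\Pi$.
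\end{lemma}
\begin{proof}
For any $e$, a solution for $G/e$ gives one for $G$ by splitting the new vertex in a tiny disk. We choose $e$ so that the converse holds.

\emph{Choosing the edge.}
For $0<j<r$, let $G_j\subseteq H$ consist of $C_j$ and the bridge of $C_j$ that contains $C_{j+1}$. A \emph{filling at level $j$} consists of
\begin{itemize}[noitemsep]
\item a connected orientable surface $S$ of genus at most $k$ with at most $2k+1$ boundary circles,
\item an admissible embedding of $G_j$ in $S$ in which $C_j$ is one of these circles and the others are avoided, and
\item a partial system with at most $N$ ends on each boundary circle.
\end{itemize}
We require that (S1)--(S3) hold and that the first $20$ rows are flat, clean, and combed. The \emph{pattern} of a filling is the homeomorphism type of $S$ with its partial system, the directed circle $C_j$, and the lane numbers of the ends on $C_j$. The number of patterns is bounded by a constant, and we can compute which ones occur at level~$j$.

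Divide $W$ into sections of $L$ rows, separated from each other and from the border by $20$ rows. The \emph{level} of the section starting at $C_a$ is $a+j_0$. If $r$ is large enough, there are $10k+3$ sections whose levels have the same set of patterns. Let $j'$ be the level of the last one. Let $e$ be an edge of the seam in the middle of the $20$ rows preceding that section.

\emph{Finding a filling.}
Take a solution for $G$, and set aside the planar components that do not contain $W$. Everything drawn in a flat section then belongs to $H$, so it is not an edge at the apex. By Lemma~\ref{lem:flat}, one of the first $10k+2$ chosen sections is flat and avoids $Z$. Let $j$ be its level. By Lemma~\ref{lem:comb}, we may assume that the $20$ rows below $C_j$ are combed.

Take the union of these rows and a thin neighborhood of the rest of $G_j$. Add all components of the complement that contain no part of $G$, and call the result $S$. At most $k+1$ components remain: the one above $C_j$, and those containing a nonplanar component of $G$. Since $\Sigma$ has genus $k$, the surface $S$ has at most $2k+1$ boundary circles. All but $C_j$ lie in faces of $G$. After thinning them, $S$ yields a filling at level~$j$.

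\emph{Exchanging the filling.}
Take a filling $S'$ at level $j'$ with the same pattern. Replace $S$ by the cylinder between $C_j$ and $C_{j'}$ followed by $S'$, and join corresponding ends through their lanes. As the patterns agree, the new surface with its curves is homeomorphic to $(\Sigma,\Gamma)$. We draw $G$ as in the old solution down to $C_{j+10}$, then as in $\Pi$ down to $C_{j'+10}$, and then as in~$S'$.

We must justify changing from a first drawing to a second one at such a cycle $C$. Let $B^+$ and $B^-$ be the bridges of $C$ containing the previous and the next cycle. They are distinct, since $C$ separates them in $\Pi$. In both drawings, $B^+$ leaves $C$ upwards and $B^-$ downwards. Take $B^+$ from the first drawing and all other bridges from the second.

A bridge other than $B^\pm$ lies in a brick next to $C$. If it lies above $C$, then $B^+$ has no attachment strictly between its attachments, since $B^+\setminus C$ is connected. So we can squeeze these bridges against $C$, where they also fit into the first drawing. Those with a single attachment keep their position in the rotation. A rigid vertex of $C$ incident to $B^+$ has the same rotation in both drawings, since its two edges on $C$ and one edge of $B^+$ exclude a reversal. Hence the new embedding is admissible.

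Keep the old curves down to $C_{j+5}$ and those of $S'$ from $C_{j'+15}$ on. A short walk that avoids the open zone between these two cycles meets the curves as in the old solution or as in $S'$. Every other short walk lies between $C_j$ and $C_{j'+20}$ and meets at most one lane. Thus tidying in this part of the cylinder, cut along the seam, gives a solution. The edges at the ends of $e$ meet no lane and are drawn as in $\Pi$. So contracting $e$ gives a solution for $G/e$.
\end{proof}

\subsection{Replacing a Piece with a Small Boundary}

A \emph{piece} is a set $P$ of edges of an instance, with the induced cyclic orders at rigid vertices. Its \emph{boundary vertices} are the vertices incident both to $P$ and to other edges. At a rigid boundary vertex, the maximal intervals of half-edges of $P$ are the \emph{ports}. The \emph{order} $\ord P$ is the number of boundary vertices plus twice the number of ports.

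The \emph{boundary data} of $P$ list the boundary vertices, say which are rigid, and list the ports of each in cyclic order. They also say whether the apex is absent, an inner vertex, or a particular boundary vertex. A piece can be replaced by any other piece with the same boundary data.

\begin{lemma}\label{lem:replace}
For every $t$, one can compute for each piece of order at most $t$ a \emph{signature}, taken from a finite set that depends only on $k$ and $t$, such that replacing a piece by one with the same signature gives an equivalent instance.
\end{lemma}
\begin{proof}
A \emph{patch} for $P$ is a compact oriented surface, possibly disconnected, with a partial system, finitely many \emph{corners} on its boundary, and a drawing of $P$. Each corner is labeled with a nonrigid boundary vertex, or with a port and a direction. Each port has exactly one corner. The half-edges at boundary vertices end in corners with the appropriate label, those of a port in the stated direction. Apart from this, the drawing is an admissible embedding in the interior, and (S1)--(S3) hold.

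The \emph{pattern} of a patch is the oriented homeomorphism type of the surface with its partial system and labeled corners. It also records, for each boundary vertex, the names met by the edges of $P$ at that vertex. If a solution contains a patch for $P$, we can substitute a patch with the same pattern for another piece, and we obtain a solution again.

We show that every solution can be changed to contain a patch for $P$ in which the genus and the numbers of components, boundary circles, corners, and arcs are at most a computable bound $q(k,t)$. The signature can then consist of the boundary data and the set of patterns of $P$ within this bound.

Set aside the planar components without boundary vertices. There are two \emph{kinds} of edges, those in $P$ and the others. A \emph{switch} is an angle between edges of different kinds. At most $t$ switches are at rigid vertices. Consider a face incident to both kinds. Alongside each maximal subwalk in $P$ of its boundary, draw an arc from switch to switch, or a circle if the subwalk is an entire boundary walk. These arcs and circles cut $\Sigma$ into \emph{regions}. Each region contains edges of just one kind, and the kind changes across each arc and circle. Call a region a \emph{monogon} or \emph{bigon} if it is an open disk avoiding $Z$ with one or two corners, respectively, none at a rigid vertex. Two moves reduce the number of switches.
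\begin{enumerate}
\item If two monogons of the same kind meet at a vertex, redraw the contents of one inside the other, so close to that vertex that they meet no curve.
\item If two bigons share an arc, their union is a lens. Shortcut its chords along the shared arc, as in Lemma~\ref{lem:tidy}, until each crosses that arc at most once. Redraw the chords with both ends on the same side of the lens next to that side, and shrink the lens to exclude them. None of this creates a crossing with $G$. Now both halves are traversed by the same sequence of chords. Exchange their contents by homeomorphisms that respect the corners and the chords. Each half now has the same kind as the adjacent region outside the lens.
\end{enumerate}

Apply these moves exhaustively. Suppose that there are then $a$ arcs, and thus $2a$ corners, and $b$ bigons. We have $b\le a/2$. At most $2t$ regions are monogons, and at most $t+k$ have a rigid corner or meet $Z$. A region without corners contains a nonplanar component, so it is not a disk. By Euler's formula, at least $a-t-2k$ regions are disks. Therefore
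\[
a-t-2k\ \le\ 3t+k+b+\tfrac13(2a-2b)\ \le\ 3t+k+\tfrac56a,
\]
that is, $a\le24t+18k$. There are at most $2a+k+1$ regions, and hence at most $2a+2k$ circles. Thin each arc and circle in turn. Put the planar components back into regions of their kind, adding one tiny region if necessary. The regions of $P$, cut apart at the boundary vertices, form the desired patch.
\end{proof}

\subsection{Shrinking the Instance in Linear Time}

We need three known results on graphs of bounded genus.

\begin{theorem}\label{thm:tools}
Let $J$ be a graph with $n$ vertices.
\begin{enumerate}[label=(\alph*),leftmargin=*,noitemsep]
\item For fixed $k$, one can find an embedding of $J$ in $\Sigma$, or report that none exists, in linear time~\cite{mohar}.
\item If $J$ embeds in $\Sigma$ and has no $q\times q$ grid minor, then $\tw(J)=O(kq)$~\cite{dfht}.
\item Given an embedding of $J$ in $\Sigma$ and an integer $p\ge1$, one can find in linear time $O(\sqrt{(k+n/p)\,n})$ vertices whose removal leaves components with at most $p$ vertices~\cite{ad}.
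\end{enumerate}
\end{theorem}

For a piece $Q$, let $\hat Q$ be the graph whose \emph{nodes} are the vertices and edges of $Q$. Its \emph{links} join each edge to its ends, and join any two edges of $Q$ that are consecutive in $G$ at a rigid vertex. An admissible embedding of $Q$ gives an embedding of $\hat Q$ in which each link of the second type bounds a triangular face together with its rigid vertex. An edge of $G$ has two ends and lies in at most four angles. Therefore, if we split $Q$ along a separator of $\hat Q$, each separator node contributes at most $6$ to the order of either part.

\begin{lemma}\label{lem:reduce}
There is a constant $\lambda$ with the following property. Given a piece $P$ with $|P|>\lambda(\ord P+1)$, one can, by inspecting $P$ alone, conclude that there is no solution, or obtain an equivalent instance by replacing $P$ with a smaller piece.
\end{lemma}
\begin{proof}
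We try three rules by exhaustive search. We reject if $P$ has no admissible embedding in $\Sigma$. We apply Lemma~\ref{lem:contract} if $P$ contains a suitable subgraph $H$ without boundary vertices. Finally, for a constant $t$ fixed below, we replace a piece $Q\subseteq P$ of order at most $t$ by a smaller one with the same signature. Suppose that no rule applies, and let $Q\subseteq P$ have order at most $b$, where $b\ge1$ is real.

\emph{Treewidth.}
We claim that $6(\tw(\hat Q)+1)\le\alpha\sqrt b$ for a suitable constant $\alpha$. If not, then by Theorem~\ref{thm:tools}(b), $\hat Q$ contains a wall with more than $b+9k+2$ subwalls of any desired constant size, far from each other and from the border. Embed $Q$ admissibly. By Lemma~\ref{lem:flat}, one subwall is flat and covers a disk $\Delta$ that contains neither a boundary vertex of $Q$ nor the apex.

Take every tenth horizontal and every tenth vertical path in the interior of this subwall. Replace each link of the second type by the detour through its rigid vertex, which stays in an adjacent brick. The horizontal subgraphs remain disjoint, so do the vertical ones, and each horizontal one meets each vertical one. Their crosses form a bramble, so the part of $Q$ in $\Delta$ has large treewidth. Hence it contains a cylindrical wall of circumference $s$ and height $2r+1$, as this graph is planar and subcubic. Choose $r$ consecutive rows at one end that avoid the outer face. They form an enclosed wall, with $H$ the part of $Q$ in the disk bounded by their outermost cycle. So the second rule applies, a contradiction.

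\emph{Small order.}
Let $b_0=(24\alpha)^2$ and $t=2b_0$. Let $c\ge1$ be the least integer such that every piece of order at most $t$ with more than $c$ and at most $2c$ edges has the same signature as some smaller piece. It exists since there are finitely many signatures, and we can compute it by trying $c=1,2,\dots$.

Suppose that $b\le b_0$ and $|Q|>c$. Take an optimal rooted binary tree decomposition of $\hat Q$ in which each edge of $Q$ is assigned to its own leaf. A lowest tree node with more than $c$ edges below it has at most $2c$ of them. They form a piece of order at most $b_0+\alpha\sqrt{b_0}\le t$, so the third rule applies. Hence $b\le b_0$ implies $|Q|\le c$.

\emph{Large order.}
Let $\psi(b)=b-6\alpha\sqrt b$. We show by induction on $\lceil b\rceil$ that $|Q|\le c\,\psi(b)$ whenever $b\ge b_0/3$. For $b\le b_0$ this holds because $\psi(b)\ge1$. Let $b>b_0$. Put unit weight on each boundary vertex and on the first and the last edge of each port. Some separator of $\hat Q$ with at most $\tw(\hat Q)+1$ nodes leaves at most two thirds of the weight on each side. It splits $Q$ into two pieces of orders at most
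\[
b_1=\theta b+\alpha\sqrt b\quad\text{and}\quad b_2=(1-\theta)b+\alpha\sqrt b,\qquad\text{where }\tfrac13\le\theta\le\tfrac23.
\]
Here $b/3\le b_i\le3b/4$. Since $\sqrt\theta+\sqrt{1-\theta}\ge4/3$, we get
\[
\psi(b_1)+\psi(b_2)\le b+2\alpha\sqrt b-8\alpha\sqrt b=\psi(b).
\]
This completes the induction. So $|P|\le c\max(\ord P,b_0)$, and $\lambda=cb_0$ works.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We test the instance $G^\star$ of Lemma~\ref{lem:lift} for each valid $\forb$. By Euler's formula, we may assume that it has $O(n+k)$ edges. The algorithm works in rounds. Let $G$ be the current instance, with $m$ edges.

Embed $\hat G$ in $\Sigma$ by Theorem~\ref{thm:tools}(a), and reject if this fails. Expand each node that is a vertex of $G$ into a path, following the embedding. This gives an embedded graph with $O(m)$ nodes and maximum degree at most $6$. Apply Theorem~\ref{thm:tools}(c) with a constant $p$. The components and the single removed nodes partition $E(G)$ into pieces with at most $p$ edges. Each boundary vertex and each end of a port of such a piece can be charged to its own link leaving the corresponding set of nodes. So the orders sum to $O(\sqrt{(k+m/p)\,m})$.

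Merge pieces greedily until there are at most $m/p+1$ of them, each with at most $2p$ edges. This does not increase the total order. We can choose constants $p$ and $m_0$ so that $\lambda\sum_P(\ord P+1)\le m/2$ whenever $m\ge m_0$. Then the pieces to which Lemma~\ref{lem:reduce} applies contain at least $m/2$ edges, so there are at least $m/(4p)$ of them. Apply the lemma once to each. A replacement takes constant time and leaves the other pieces and their boundary data intact.

Thus, for fixed $k$, a round takes $O(m)$ time and shrinks $m$ by a factor of at most $1-1/(4p)$. Once $m<m_0$, we use exhaustive search. The total time is $O(f(k)n)$.

To find a drawing, we undo the $O(n+k)$ reductions one by one. We store a solution as the overlay of $G$ and $\Gamma$, which has size $O(k(n+k))$ by (S1). A contraction is undone locally. To undo a replacement, we follow the proof of Lemma~\ref{lem:replace} for the small piece, and then substitute a patch for the original piece. The small piece has constant size. So the numbers of switches, of arcs and circles drawn alongside it, and of their crossings with $\Gamma$ are bounded by constants. Hence there are only constantly many moves and thinning steps, each with constantly many options. Each option is tested and carried out in linear time by traversing the overlay and using Euler's formula. Finally, Lemma~\ref{lem:lift} turns the solution into a drawing.
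\end{proof}

\section{A Faster Algorithm for Computing $\bco(G)$}\label{sec:circular}

The frame edges, regions, and wheels in this section are adapted from Chaplick et al.~\cite{source}. We save time in two places. We list only $2^{O(k\log k)}$ configurations of frame edges, and we replace the logical formula by a dynamic program over small representatives, a technique used by Baste et al.~\cite{bst}.

By the proof of Lemma~\ref{lem:lift}, a circular layout corresponds to a solution, for some valid $\forb$, on $\Sigma$ minus an open disk, with all vertices on the boundary. A \emph{skeleton} consists of a curve system on this surface and $O(k)$ \emph{bands}. These are rectangles that avoid $Z$ and are disjoint except at their corners. Two opposite sides of a band are its \emph{frame edges}. Its other two sides, the \emph{ends}, lie on the boundary and may be single points. We require that all chords of a band join its two frame edges, and that the frame edges form a loopless graph satisfying (S1)--(S3) for some valid~$\forb$.

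The endpoints of the frame edges, called \emph{frame vertices}, cut the boundary into \emph{gaps}. Along each gap that is not the end of a band, we add a thin disk avoiding $\Gamma$, called a \emph{pocket}. Bands and pockets are the \emph{regions}. We say that $G$ \emph{fits} the skeleton if it can be embedded with all vertices on the boundary and each edge in a region.

\begin{lemma}\label{lem:skeleton}
A graph $G$ that is not outerplanar has $\bco(G)\le k$ if and only if it fits some skeleton. The skeletons can be listed in $2^{O(k\log k)}$ time.
\end{lemma}
\begin{proof}
Take a solution with the fewest crossings between $G$ and $\Gamma$. Call an edge \emph{trivial} if it cuts off a disk avoiding $Z$. Apply (E) to the other edges, with their ends moved slightly apart. They form $O(k)$ parallel classes, and at least one since $G$ is not outerplanar. The two outermost edges of a class bound a band; if there is only one edge, we double it. No chord has both ends on the same frame edge, since an innermost such chord could be pushed across that edge. The disk cut off by a trivial edge contains only trivial edges, so it lies along a single gap. Hence a trivial edge lies in a band or can be moved into a pocket.

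Conversely, let $G$ fit a skeleton. Redraw each band so that the edges joining its two ends cross each chord once and its other edges cross none. Every edge now crosses no curve or the same curves as the frame edges of its band. This gives (S1) and (S2). It also gives (S3): all edges at a vertex inside a gap lie in one region, and every band at a frame vertex has a frame edge there.

To list the skeletons, cut along $\Gamma$. We get a disk with $k$ square holes, in which the frame edges form $O(k^2)$ disjoint arcs. Represent each side of a square and each frame vertex by a node, and join consecutive nodes along the boundaries. By (S1), we obtain a loopless plane multigraph with $O(k)$ nodes. After merging edges that bound a face of length two, it has $O(k)$ edges, each with a multiplicity of $O(k^2)$. There are $2^{O(k\log k)}$ such objects. Each determines the frame edges, since opposite sides are glued in order. We try all ways to pair the frame edges into bands and check the requirements in time polynomial in $k$. (A valid $\forb$ exists if and only if the set of pairs not met by a common edge is valid.)
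\end{proof}

\begin{proof}[of Theorem~\ref{thm:circular}]
We may assume that $G$ is not outerplanar. If $G$ fits a skeleton, deleting the frame vertices leaves an outerplanar graph, so $\tw(G)=O(k)$. Korhonen's algorithm~\cite{korhonen} finds, in $2^{O(t)}n$ time, a tree decomposition of width at most $2t+1$ or reports that $\tw(G)>t$. So we can reject or obtain a nice tree decomposition of width $O(k)$ with $k^{O(1)}n$ nodes. We now test each skeleton.

A \emph{placement} maps each vertex of $G$ to a gap or to a frame vertex, using each frame vertex at most once. It maps each edge to a region that is incident to the places of both its endpoints, and specifies a corner for each endpoint placed at a frame vertex. For each region $R$, take a wheel whose rim lists the corners and gaps of $R$ in cyclic order. An end that is a single point counts as one corner, and we add a dummy node if the rim would have length two. Add the vertices placed in gaps of $R$, each joined to its gap node, and the edges placed in $R$. Call the result~$J_R$.

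A placement can be realized if and only if every $J_R$ is planar. Given a realization, we draw the wheel outside $R$. Given a plane embedding, we redraw the rim edges along the spokes, so that everything else lies in the face bounded by the rim. Cutting out thin neighborhoods of the edges from the gap nodes to the placed vertices brings these vertices to the boundary, in the correct gaps.

Fix $q$ vertices of a planar $J_R$, and call them and the wheel nodes \emph{terminals}. Two graphs with the same terminals are \emph{interchangeable} if gluing any third graph to the terminals makes both or neither planar. We can compress $J_R$, in polynomial time, to an interchangeable simple graph with $O(q+1)$ vertices in which, again, every vertex outside the wheel is adjacent to a gap node.

Indeed, $J_R$ is planar and has radius at most $2$, so it has a binary tree decomposition of width $O(1)$. Mark a bag for each terminal, and close the marked set under lowest common ancestors. This splits $J_R$ into $O(q+1)$ edge-disjoint parts. Each has $O(1)$ boundary vertices, among which we count its terminals and the gap nodes. Planarity is definable in monadic second-order logic, so graphs with a fixed number of terminals form finitely many interchangeability classes~\cite{courcelle}. Hence we can replace each part by a member of a fixed finite list, independent of $k$. We choose the list so that the edges between boundary vertices are preserved and every inner vertex is adjacent to a gap node. Finitely many planarity tests identify the class of a part.

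Now process the tree decomposition of $G$ bottom-up. A state describes a placement of the subgraph seen so far for which all $J_R$ are planar. It stores the places of the bag vertices, the set of frame vertices used, and a compressed $J_R$ for each $R$. The terminals are the wheel nodes and the bag vertices placed in gaps of $R$. Each bag vertex is a terminal for at most one region, so these planar graphs have $O(k)$ vertices in total. Thus there are $2^{O(k\log k)}$ states.

When a vertex or an edge is introduced, we try all its places. When a vertex is forgotten, it ceases to be a terminal. At a join, we glue each pair of states that agree on the bag and do not use a frame vertex for two different vertices. After each operation we test planarity and compress. By interchangeability, the root has a state if and only if $G$ fits the skeleton. Over all skeletons, this takes $2^{O(k\log k)}n$ time. Tracing back gives a placement, and plane embeddings of the uncompressed graphs $J_R$ give the layout.
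\end{proof}

\section{Open Problems}

Theorem~\ref{thm:main} decides the problem in linear time but needs quadratic time to produce a drawing. Can a drawing be found in linear time, too? It would also be interesting to know whether the runtime of Theorem~\ref{thm:circular} can be reached for general simple layouts, as it has been for the ordinary crossing number~\cite{lpssxz}. Finally, we have no matching lower bound for circular layouts; a runtime of $2^{O(k)}n$ may be possible.

\end{document}
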